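\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[paper=a4paper, margin=3.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thstar}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\SSS{\mathbb{S}}
\newcommand\TTT{\mathbb{T}}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cT{\mathcal{T}}
\newcommand\zero{\mathbf{0}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\dv{div}

\subjclass[2020]{primary: 62R01, 14N10, 14P99; secondary: 05A15, 14M15, 14C17}

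\begin{document}
\title[ML-degree, alternating sign matrices and real critical points]
{Maximum likelihood degree, alternating sign matrices and real critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the maximum likelihood (ML) degree of a general linear
concentration model is attained by real critical points, for every size of the
matrices and every dimension of the model. The critical points we construct are
indexed by marked symmetric alternating sign matrices. Accordingly, the
ML-degree is a sum of ML-degrees of general diagonal models, with one summand
for each symmetric alternating sign matrix.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to carry two basic facts about diagonal matrices over
to symmetric matrices. Let $\Lambda$ be a linear space of dimension $a$ of
symmetric $n\times n$ matrices. For general $\Lambda$ and $S$, the Gaussian
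log-likelihood $\log\det K-\tr(SK)$ has a fixed number $\phi(n,a)$ of complex
critical points $K\in\Lambda$. This is the maximum likelihood (ML) degree of the
general linear concentration model. It is also the degree of the variety of
inverses of matrices in $\Lambda$, and a characteristic number of complete
quadrics \cite{SU,MMW}. For a general space of \emph{diagonal} matrices the
corresponding number is $\binom{n-1}{a-1}$, and by a theorem of Varchenko
\cite{Va} the critical points are real whenever the data are real and general.
This suggests two questions:

\begin{itemize}[leftmargin=*]
\item {\it Can all $\phi(n,a)$ critical points be real?}
\item {\it Which objects index them, in place of the subsets counted by
Pascal's triangle?}
\end{itemize}

Varchenko's theorem rests on the concavity of the likelihood on each chamber of
a hyperplane arrangement. For symmetric matrices concavity is available only on
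the definite cones. Our main result is that the first question nevertheless has
a positive answer. Put $N=\binom{n+1}{2}$.

\begin{thstar}[Theorem \ref{thm:real}]
For all $n$ and $1\le a\le N$ there is a nonempty open set of real pairs
$(\Lambda,S)$, with $\Lambda$ of dimension $a$ and containing a positive
definite matrix, for which all $\phi(n,a)$ complex critical points are real. If
$a\le n$ or $a>N-n$, one may take $S$ positive definite.
\end{thstar}

For $n<a\le N-n$ the matrix $S$ is real, but we do not claim that it can be
chosen positive definite; see Question \ref{q:pd}.

The second question is answered by the set $\cA_n$ of symmetric alternating sign
matrices of size $n$. For $A\in\cA_n$ let $\alpha(A)$ be the number of nonzero
entries on or above the diagonal. Let $\sigma(A)$ be the number of zero entries
on or above the diagonal for which the entries to the left have the same sum as
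the entries above.

\begin{thstar}[Theorem \ref{thm:formula}]
For all $n$ and $1\le a\le N$,
\[
\phi(n,a)=\sum_{A\in\cA_n}\binom{\alpha(A)-1}{a-1-\sigma(A)} .
\]
\end{thstar}

Micha{\l}ek, Monin and Wi\'sniewski \cite{MMW} proposed to view the numbers
$\phi(n,a)$ as a noncommutative Pascal triangle. The formula shows that each of
its rows is a sum of shifted rows of the ordinary one. The cases $n=3,4$ are
worked out in Examples \ref{ex:3} and \ref{ex:4}.

The numbers $\phi(n,a)$ were introduced to statistics by Sturmfels and Uhler
\cite{SU}. In \cite{MMW} they are computed by torus localization on complete
quadrics. Manivel, Micha{\l}ek, Monin, Seynnaeve and Vodi\v{c}ka \cite{MMMSV}
expressed them through the algebraic degree of semidefinite programming
\cite{NRS,BR} and proved that they are polynomial in $n$; another proof is in
\cite{CR}. These results count complex solutions. The question of how many
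solutions of an enumerative problem can be real is due to Fulton \cite{Fu}. For
conics it was settled by Fulton and by Ronga, Tognoli and Vust \cite{RTV}. For
quadric surfaces, Brysiewicz, Fevola and Sturmfels \cite{BFS} certified real
instances of many of Schubert's problems numerically. There the conditions on a
quadric and on its dual are tangencies, chosen independently. Our conditions are
general linear ones, they are coupled by the likelihood equations, and $n$ is
arbitrary.

Our method owes much to two sources. Knutson and Zinn-Justin \cite{KZ} degenerate
varieties of pairs of square matrices into pieces indexed by generic pipe dreams.
They relate these to the subword formulas for Chern--Schwartz--MacPherson classes
of Schubert cells \cite{Su,AMSS}. The recursion in Proposition \ref{prop:rec} is
of this kind, for the symplectic group, and we give a direct proof of it. The
idea of producing real solutions by a sequence of nested degenerations is used
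by Sottile \cite{So} in Schubert calculus. The main new point is that for the
likelihood equations every step of such a sequence can be solved by a
\emph{linear} equation, so that no square root is ever taken. This depends on a
feature of alternating sign matrices: when they are read row by row, the sum of
the entries read so far never returns to zero.

The article is organized as follows. Section \ref{sec:prelim} recalls the
likelihood equations and encodes symmetric alternating sign matrices by walks. In
Section \ref{sec:flags} we realize the graph of matrix inversion as a variety of
projectors which preserve an isotropic flag, and we move this flag in $N$ steps.
In Section \ref{sec:graph} we follow the multidegree along these steps, and then
lift real solutions back through them. Section \ref{sec:end} collects
consequences and questions.

We write $\SSS$ for the space of complex symmetric $n\times n$ matrices, with
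the pairing $\tr(XY)$. Orthogonal complements refer to this pairing. A subspace
is called real if it is spanned by real matrices.

\section{Gaussian likelihood and alternating sign matrices}\label{sec:prelim}

\subsection{Critical points}
Let $\Lambda\subset\SSS$ be a linear subspace and let $S\in\SSS$. The critical
points of $\ell_S(K)=\log\det K-\tr(SK)$ on $\Lambda$ are the invertible matrices
$K$ with
\[
K\in\Lambda,\qquad K^{-1}-S\in\Lambda^\perp .
\]
Pairing the second condition with $K$ shows that $\tr(SK)=n$. A critical point is
\emph{nondegenerate} if the bilinear form $\tr(K^{-1}XK^{-1}Y)$ on $\Lambda$ is
nondegenerate. Let $G\subset\PP(\SSS)\times\PP(\SSS)$ be the closure of the graph
of $K\mapsto K^{-1}$. Let $p$ and $q$ be the hyperplane classes of the first and
second factor.

\begin{thm}[{\cite[Theorem 1]{SU}, \cite[Corollary 2.6]{MMW}}]\label{thm:known}
For $(\Lambda,S)$ in a dense Zariski open set of pairs with $\dim\Lambda=a$, the
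function $\ell_S$ has exactly $\phi(n,a)$ critical points on $\Lambda$, where
\[
[G]=\sum_{a=1}^N\phi(n,a)\,p^{a-1}q^{N-a}.
\]
\end{thm}

Since inversion is an involution, $\phi(n,a)=\phi(n,N+1-a)$.

\subsection{Alternating sign matrices as walks}\label{sec:walks}
Alternating sign matrices arose in the work of Robbins and Rumsey on determinants
\cite{RR}. The symmetric ones are enumerated in \cite{BFK}.

\begin{defi}
The set $\cA_n$ consists of the symmetric integer $n\times n$ matrices in which
every initial segment of every row has sum $0$ or $1$, and every row has sum $1$.
\end{defi}

A \emph{cell} is a pair $(i,j)$ with $1\le i\le j\le n$. We list the cells
lexicographically:
\[
c_1=(1,1),\quad c_2=(1,2),\quad\dots,\quad c_N=(n,n).
\]
Given $A\in\cA_n$, keep only the entries in $c_1,\dots,c_m$ and in their mirror
images, and let $y^m$ be the vector of row sums. The entries kept in each row
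form an initial segment, so $y^m\in\{0,1\}^n$. This identifies $\cA_n$ with the
set of walks from $y^0=\zero=(0,\dots,0)$ to $y^N=\one=(1,\dots,1)$ in which,
for $c_m=(i,j)$ and $y=y^{m-1}$, the $m$-th step is of one of three kinds:
\begin{itemize}[leftmargin=*]
\item \emph{neutral}: $y_i\ne y_j$ and $y^m=y$;
\item \emph{silent}: $y_i=y_j$ and $y^m=y$;
\item \emph{active}: $y_i=y_j$ and $y^m=y^*$.
\end{itemize}
Here $y^*$ is obtained from $y$ by changing the coordinates indexed by the set
$\{i,j\}$. The walk of $A$ has $\alpha(A)$ active steps and $\sigma(A)$ silent
steps. We write $|y|=\sum_i y_i$.

\begin{lemma}\label{lem:noreturn}
No active step of the walk of a matrix $A\in\cA_n$ ends at $\zero$.
\end{lemma}
\begin{proof}
The first row of $A$ is also its first column, so its entries are $0$ or $1$ and
exactly one of them is $1$. This entry gives the first active step. From that
step on, the first coordinate of $y^m$ equals $1$.
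\end{proof}

\section{Projectors and isotropic flags}\label{sec:flags}

\subsection{Set-up and basic facts}
Let $W$ have basis $e_1,\dots,e_n,f_1,\dots,f_n$ and the standard symplectic
form, which pairs $e_i$ with $f_i$. For $K\in\SSS$ we have the symplectic maps
\[
u(K)=\begin{pmatrix}I&K\\0&I\end{pmatrix},\qquad
\bar u(K)=\begin{pmatrix}I&0\\K&I\end{pmatrix}.
\]
Let $\cT$ be the variety of triples $(U,M,\mu)$, where $U\subset W$ is
Lagrangian, $\mu\in\CC$, and $M$ is an endomorphism of $W$ with
\[
M-\tfrac{\mu}{2}\in\mathfrak{sp}(W),\qquad M(W)\subset U,\qquad M|_U=\mu .
\]
The group $Sp(W)$ acts on $\cT$. Let $\cT^\circ$ be the open set on which $U$ is
transverse to $\langle e_1,\dots,e_n\rangle$. It is identified with
$\SSS\times\SSS\times\CC$ by $U=u(K)\langle f_1,\dots,f_n\rangle$ and
\begin{equation}\label{eq:M}
M=u(K)\begin{pmatrix}0&0\\ \Sigma&\mu I\end{pmatrix}u(K)^{-1}
=\begin{pmatrix}K\Sigma&\mu K-K\Sigma K\\ \Sigma&\mu I-\Sigma K\end{pmatrix}.
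\end{equation}
In these coordinates $u(K_0)$ adds $K_0$ to $K$ and fixes $\Sigma$ and $\mu$.

The locus $\mu=0$ in $\cT$ is the cotangent bundle of the Lagrangian
Grassmannian, with moment map $M$. A point of the locus $\mu=1$ is a projector
$P=M$ with Lagrangian image and kernel. If it lies in $\cT^\circ$ we also denote
it by $(K,\Sigma)$.

Let $F=(F_1\subset\dots\subset F_{2n})$ be a complete isotropic flag, so that
$F_r^\perp=F_{2n-r}$. Let $\varepsilon\in\{0,1\}^{2n}$ be a word with
$\varepsilon_r+\varepsilon_{2n+1-r}=1$. Denote by $Z(F,\varepsilon)$ the set of
projectors $P$ as above which preserve $F$ and act on $F_r/F_{r-1}$ by
$\varepsilon_r$. For such $P$ the element $P-\frac12$ is semisimple and lies in
the Borel subalgebra of $F$. Hence $Z(F,\varepsilon)$ is a single orbit of the
Borel subgroup of $F$, and the stabilizer is a Borel subgroup of $GL_n$. So
$Z(F,\varepsilon)$ is smooth and irreducible of dimension $n^2+n-N=N$. It is
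defined over the reals when $F$ is.

\subsection{A sequence of coordinate flags}
We define $N+1$ orderings of the basis. Ordering $0$ is
\[
f_n,\dots,f_1,e_1,\dots,e_n .
\]
If $c_m=(i,j)$, then ordering $m$ arises from ordering $m-1$ by exchanging $f_j$
with $e_i$ and $f_i$ with $e_j$. For $i=j$ this is a single exchange. The vectors
exchanged are always neighbours. Indeed, before row $i$ is read the ordering is
\[
e_1,\dots,e_{i-1},\ f_n,\dots,f_i,\ e_i,\dots,e_n,\ f_{i-1},\dots,f_1,
\]
and while it is read $e_i$ moves left past $f_i,\dots,f_n$ and $f_i$ moves right
past $e_i,\dots,e_n$. Ordering $N$ is $e_1,\dots,e_n,f_n,\dots,f_1$.

The initial segments of ordering $m$ span a complete isotropic flag $F^m$. For
$y\in\{0,1\}^n$ let $\varepsilon^m(y)$ be the word which has $y_h$ at the
position of $f_h$ and $1-y_h$ at the position of $e_h$, for every $h$. Put
\[
Z^m_y=Z\bigl(F^m,\varepsilon^m(y)\bigr).
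\]

\begin{lemma}\label{lem:ends}
\begin{enumerate}[leftmargin=*]
\item $Z^0_{\zero}\cap\cT^\circ$ is the graph $\{\Sigma=K^{-1}\}$.
\item $Z^N_{\one}\cap\cT^\circ=\{\Sigma=0\}$, and $Z^N_y\cap\cT^\circ$ is empty
for $y\ne\one$.
\end{enumerate}
\end{lemma}
\begin{proof}
A projector in $Z^0_\zero$ preserves $\langle f_1,\dots,f_n\rangle$ and has only
the eigenvalue $0$ there, so it vanishes on this space. By \eqref{eq:M} this
means $\Sigma K=I$. A projector which preserves $F^N$ preserves
$\langle e_1,\dots,e_n\rangle$, which means $\Sigma=0$. Conversely, \eqref{eq:M}
shows that in these two cases $P$ preserves $F^0$, respectively $F^N$, with the
word $\varepsilon^0(\zero)$, respectively $\varepsilon^N(\one)$.
\end{proof}

\subsection{The pencil through two consecutive flags}\label{sec:pencil}
For a cell $d=(i,j)$ let $E_d$ be the symmetric matrix with entries $1$ at
$(i,j)$ and $(j,i)$, and $0$ elsewhere. We use the coordinates
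$K=\sum_dK_dE_d$ and the dual coordinates $\zeta_d=\tr(\Sigma E_d)$.

Fix $m\ge1$ and $y\in\{0,1\}^n$. Write $c=c_m=(i,j)$ and $E=E_c$. Let $r$ be the
position of $f_j$ in ordering $m-1$. The plane $Q=F^m_{r+1}/F^m_{r-1}$ has basis
$f_j,e_i$. The isotropic flags which agree with $F^m$ outside the positions $r$
and $2n-r$ correspond to the lines in $Q$. Let $F(z)$, for $z\in\PP^1$, be the
flag of the line $\langle f_j-ze_i\rangle$. Then $F(0)=F^{m-1}$ and
$F(\infty)=F^m$. The maps $u(zE)$ and $\bar u(tE)$ generate a group
$H\cong SL_2$ which acts on this pencil through its standard action on $Q$, and
\begin{equation}\label{eq:charts}
F(z)=u(-zE)\,F^{m-1},\qquad F(-1/t)=\bar u(tE)\,F^m .
\end{equation}
Put $Z(z)=Z\bigl(F(z),\varepsilon^{m-1}(y)\bigr)$, so that $Z(0)=Z^{m-1}_y$.

If $M$ preserves some $F(z)$, it induces an endomorphism of $Q$. By \eqref{eq:M},
the coefficient of $f_j$ in $Me_i$ is $\Sigma_{ij}$. We have
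$\zeta_c=\Sigma_{ij}$ for $i=j$ and $\zeta_c=2\Sigma_{ij}$ for $i<j$. In
particular $\zeta_c$ extends to a regular function on $\cT$.

\begin{lemma}\label{lem:pencil}
\begin{enumerate}[leftmargin=*]
\item If $y_i\ne y_j$, then $Z(z)=Z^m_y$ for all $z$, and $\zeta_c$ vanishes on
this variety.
\item Let $y_i=y_j$. Then $Z(\infty)=Z^m_{y^*}$. Each $P\in Z(z)$ preserves
exactly one other flag $F(z')$ of the pencil. This gives an isomorphism between
the variety of pairs $(z,P)$ with $P\in Z(z)$ and the variety of pairs $(z',P)$
with $P\in Z\bigl(F(z'),\varepsilon^m(y)\bigr)$. Moreover
\begin{equation}\label{eq:zeta}
\zeta_c=\frac{b}{z-z'},\qquad\text{where } b=|y^*|-|y|\ne0 .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
A projector $P\in Z(z)$ has the eigenvalue $y_j$ on the line
$\langle f_j-ze_i\rangle\subset Q$, and the eigenvalue $1-y_i$ on the quotient.
Since $P-\frac12\in\mathfrak{sp}(W)$, it preserves a flag of the pencil if and
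only if it preserves the corresponding line in $Q$.

If $y_i\ne y_j$, then $P$ is scalar on $Q$ and
$\varepsilon^{m-1}(y)=\varepsilon^m(y)$. This proves (1).

If $y_i=y_j$, then $\varepsilon^{m-1}(y)=\varepsilon^m(y^*)$, and $P$ has two
eigenlines in $Q$. Passing from one to the other exchanges the letters in the
positions $r,r+1$ and in the mirror positions. This turns $\varepsilon^{m-1}(y)$
into $\varepsilon^m(y)$. For \eqref{eq:zeta} assume first that $y_i=y_j=0$. Then
$P$ kills $f_j-ze_i$ and fixes $f_j-z'e_i$ in $Q$, so
$Pe_i=(f_j-z'e_i)/(z-z')$ and $\Sigma_{ij}=1/(z-z')$. If $y_i=y_j=1$, the same
computation applies to $1-P$ and gives the opposite sign. Finally, $|b|=1$ for
$i=j$ and $|b|=2$ for $i<j$.
\end{proof}

\section{Geometry of the graph of inversion}\label{sec:graph}

\subsection{The multidegree}
Let $\TTT=(\CC^*)^2$ act on $\cT^\circ$ by
\[
(s_1,s_2)\cdot(K,\Sigma,\mu)=(s_1K,\ s_2\Sigma,\ s_1s_2\mu).
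\]
This is the action of the similitude $\operatorname{diag}(s_1I,I)$, followed by
multiplication of $M$ and $\mu$ by $s_1s_2$. The similitude fixes the flags $F^m$
and maps $F(z)$ to $F(s_1z)$. Invariant cycles in $\cT^\circ$ have multidegrees
in $\ZZ[p,q]$, where $K$, $\Sigma$, $\mu$ have the weights $p$, $q$, $p+q$.

We use the basic relation in equivariant Chow groups \cite[Section 2]{Br}. Let
$\pi:Y\to\cT^\circ$ be a proper equivariant map from an irreducible variety, and
let $f\neq 0$ be a rational function on $Y$ of weight $w$. Then the multidegree
of $\pi_*\dv(f)$ is $w$ times the multidegree of $\pi_*[Y]$.

For a variety $Z$ of projectors let $\widehat Z\subset\cT$ be the closure of the
set of points $(P(W),\mu P,\mu)$ with $P\in Z$ and $\mu\ne0$. Let $\gamma^m_y$ be
the multidegree of $\widehat Z^m_y\cap\cT^\circ$. It is zero if this set is
empty.

\begin{prop}\label{prop:rec}
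Let $c_m=(i,j)$. If $y_i\ne y_j$, then $\gamma^{m-1}_y=\gamma^m_y$. If
$y_i=y_j$, then
\[
q\,\gamma^{m-1}_y=(p+q)\,\gamma^m_{y^*}+p\,\gamma^m_y .
\]
\end{prop}
\begin{proof}
The first claim follows from Lemma \ref{lem:pencil}(1). Assume $y_i=y_j$. Let
$\overline Y\subset\PP^1\times\cT$ be the family with fibre $\widehat{Z(z)}$ over
$z$. It is $H$-invariant, and \eqref{eq:charts} trivializes it over the two
standard charts of $\PP^1$. So it is irreducible of dimension $N+2$ and has
reduced fibres. Let $Y$ be its part over $\cT^\circ$. The projection
$\pi:Y\to\cT^\circ$ is proper and $\TTT$-equivariant, with $z$ of weight $p$. If
$Y$ is empty, all three multidegrees vanish by Lemma \ref{lem:pencil}(2).
Otherwise let $\gamma$ be the multidegree of $\pi_*[Y]$. The divisor of the
function $z$ gives
\begin{equation}\label{eq:div1}
p\,\gamma=\gamma^{m-1}_y-\gamma^m_{y^*}.
\end{equation}

Next we compute the divisor of $\zeta_c$, which has weight $q$. Where $\mu\ne0$
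the variety $\overline Y$ is smooth and $\zeta_c=\mu b/(z-z')$. The map $(z,z')$
from this open set to the complement of the diagonal in $\PP^1\times\PP^1$ is
$H$-equivariant. Its target is homogeneous, so the map is smooth. Hence on this
open set $\dv(\zeta_c)$ is the sum of the reduced divisors $\{z=\infty\}$ and
$\{z'=\infty\}$. By Lemma \ref{lem:pencil}(2) their closures map birationally
onto $\widehat Z^m_{y^*}$ and $\widehat Z^m_y$.

Any further component of $\dv(\zeta_c)$ has dimension $N+1$ and lies in $\mu=0$.
At its points $M$ is nilpotent, preserves some $F(z)$, and satisfies
$\Sigma_{ij}=0$. So $M$ preserves $\langle e_i\rangle\subset Q$, and therefore
lies in the nilradical of the Borel subalgebra of $F^m$. In the cotangent bundle
of the Lagrangian Grassmannian this condition defines the union of the conormal
bundles of the Schubert cells of $F^m$, which has dimension $N$. Thus $\pi_*$
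sends such a component to zero, and
\begin{equation}\label{eq:div2}
q\,\gamma=\gamma^m_{y^*}+\gamma^m_y .
\end{equation}
Eliminating $\gamma$ from \eqref{eq:div1} and \eqref{eq:div2} proves the claim.
\end{proof}

\begin{thm}\label{thm:formula}
For every $n$,
\[
\sum_{a=1}^N\phi(n,a)\,x^{a-1}=\sum_{A\in\cA_n}x^{\sigma(A)}(1+x)^{\alpha(A)-1}.
\]
\end{thm}
\begin{proof}
Put $x=p/q$. By Lemma \ref{lem:ends}(2) we have $\gamma^N_\one=q^N$, and
$\gamma^N_y=0$ for $y\ne\one$. Proposition \ref{prop:rec} gives the weights $1$,
$x$ and $1+x$ to neutral, silent and active steps. Therefore
\[
\gamma^0_\zero=q^N\sum_{A\in\cA_n}x^{\sigma(A)}(1+x)^{\alpha(A)}.
\]
By Lemma \ref{lem:ends}(1), the variety $\widehat Z^0_\zero\cap\cT^\circ$ is the
graph of the function $\mu=\tr(K\Sigma)/n$ on the cone over $G$. So
$\gamma^0_\zero=(p+q)[G]$, and Theorem \ref{thm:known} completes the proof.
\end{proof}

\begin{ex}\label{ex:3}
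The set $\cA_3$ consists of the matrices
\[
\begin{pmatrix}1&0&0\\0&1&0\\0&0&1\end{pmatrix},\
\begin{pmatrix}0&1&0\\1&0&0\\0&0&1\end{pmatrix},\
\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix},\
\begin{pmatrix}0&1&0\\1&-1&1\\0&1&0\end{pmatrix},\
\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix},
\]
with $(\alpha,\sigma)=(3,0),(2,2),(2,2),(3,2),(2,4)$. The sum
\[
(1+x)^2+2x^2(1+x)+x^2(1+x)^2+x^4(1+x)=1+2x+4x^2+4x^3+2x^4+x^5
\]
lists the characteristic numbers of conics.
\end{ex}

\subsection{Lifting real solutions}
We now go through the same steps in the opposite direction, adding one coordinate
at a time. Let $R_m=\{c_{m+1},\dots,c_N\}$. A \emph{system of forms of level $m$}
is a sequence $g_1,\dots,g_{N+1}$ of real affine functions on $\SSS$ which take
the value $1$ at the origin and depend only on the coordinates $K_d$ with
$d\in R_m$. We write $\partial_d$ for $\partial/\partial K_d$.

Given such forms, a vector $y\in\{0,1\}^n$ and $0\le k\le N$, let $\cE(m,y,k)$ be
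the following system in the unknowns $(K,\Sigma)\in Z^m_y\cap\cT^\circ$ and
$\lambda\in\CC^k$:
\begin{gather*}
K_d=0\quad(d\notin R_m),\qquad\qquad g_h(K)=0\quad(1\le h\le k),\\
\zeta_d=\sum_{h=1}^k\lambda_h\,\partial_dg_h
-|y|\,\frac{\partial_dg_{k+1}}{g_{k+1}(K)}\quad(d\in R_m).
\end{gather*}
For $y\ne\zero$ we require $g_{k+1}(K)\ne0$. For $y=\zero$ the last term is
omitted. These are $N+k$ equations on a manifold of dimension $N+k$. A solution
is \emph{simple} if the Jacobian matrix is invertible there. Let $\rho(m,y,k)$ be
the number of simple real solutions, and put $\rho(m,y,-1)=0$.

\begin{prop}\label{prop:lift}
Let $g_1,\dots,g_{N+1}$ be a system of forms of level $m\ge1$, and let
$c=c_m=(i,j)$. Define forms of level $m-1$ by
\[
\widetilde g_h=g_h+\tau_hK_c,\qquad \tau_h=\tau\,\delta^{N+1-h}.
\]
If the real numbers $\tau,\delta$ are nonzero and sufficiently small, then for
all $y$ and $k$ the number $\rho(m-1,y,k)$ for the forms $\widetilde g_h$ is at
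least the sum of those of the following terms whose conditions hold:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $\rho(m,y,k)$, if $y_i=y_j$;
\item $\rho(m,y,k-1)$, if $y_i\ne y_j$;
\item $\rho(m,y^*,k-1)$, if $y_i=y_j$ and $y^*\ne\zero$;
\item $\rho(m,y^*,k)$, if $y_i=y_j$, $y^*\ne\zero$ and $y\ne\zero$.
\end{enumerate}
\end{prop}
\begin{proof}
We use the notation of Section \ref{sec:pencil} and put $C=|y|$. When
$y_i\ne y_j$ we put $y^*=y$ and $b=0$. So in all cases $|y^*|=C+b$.

Write the unknown point of $Z^{m-1}_y$ as $(K+zE,\Sigma)$ with $K_c=0$. By
\eqref{eq:charts}, the projector $P=(K,\Sigma)$ then lies in $Z(z)$. The pairs
$(z,P)$ with $z\in\CC$ and $P\in Z(z)\cap\cT^\circ$ form a manifold of dimension
$N+1$. On it, $\cE(m-1,y,k)$ is equivalent to the following $N+1+k$ equations,
and the equivalence respects simplicity:
\begin{gather}
K_d=0\quad(d\notin R_m),\qquad\qquad g_h(K)+\tau_hz=0\quad(1\le h\le k),
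\label{eq:A}\\
\zeta_d=\sum_{h=1}^k\lambda_h\,\partial_dg_h
-\frac{C\,\partial_dg_{k+1}}{g_{k+1}(K)+\tau_{k+1}z}\quad(d\in R_m),
\label{eq:B}\\
\zeta_c=\sum_{h=1}^k\lambda_h\tau_h
-\frac{C\,\tau_{k+1}}{g_{k+1}(K)+\tau_{k+1}z}.
\label{eq:C}
\end{gather}
Fix a simple real solution counted by one of the terms (a)--(d). In each case we
substitute
\[
P=\bar u(tE)\,P_0\,\bar u(tE)^{-1},
\]
where $P_0$ varies near the projector of this solution in the relevant variety of
level $m$. Together with $\lambda$ and one more variable, this gives $N+1+k$
unknowns. The resulting equations will be real analytic in the unknowns and in
$(\tau,\delta)$, and they will have a simple real solution at $\tau=\delta=0$.

\smallskip
\emph{Case} (a). Here $P_0\in Z^m_y$, and the additional variable is $t$, near
$0$. By Lemma \ref{lem:pencil}(2) and \eqref{eq:charts} we have $z'=-1/t$ and
$P\in Z(z)$, where $z$ is given by the other eigenline. At $t=0$ we have
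$z\ne z'=\infty$, so $z$ is a finite analytic function of $(P_0,t)$. By
\eqref{eq:zeta}, $\zeta_c=bt/(1+tz)$. At $\tau=\delta=0$ equation \eqref{eq:C}
has the simple root $t=0$. The remaining equations then become $\cE(m,y,k)$.

\smallskip
\emph{Cases} (b) \emph{and} (c). Here $k\ge1$, $y^*\ne\zero$, and
$P_0\in Z^m_{y^*}=Z(\infty)$. The additional variable is $w\ne0$, and we put
$z=w/\tau_k$ and $t=-\tau_k/w$. Then $P\in Z(z)$. In case (c) the other eigenline
gives a finite analytic function $z'$ of $(P_0,t)$ near $t=0$, and
$\zeta_c=b\tau_k/(w-\tau_kz')$. In case (b) this formula holds with $b=z'=0$. We
divide \eqref{eq:C} by $\tau_k$. Apart from $K_d=0$, the equations are now
\begin{gather*}
g_h(K)+\delta^{k-h}w=0,\qquad
\zeta_d=\sum_{h=1}^k\lambda_h\,\partial_dg_h
-\frac{C\delta\,\partial_dg_{k+1}}{w+\delta g_{k+1}(K)},\\
\frac{b}{w-\tau_kz'}=\sum_{h=1}^k\lambda_h\delta^{k-h}
-\frac{C}{w+\delta g_{k+1}(K)} .
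\end{gather*}
At $\tau=\delta=0$ we have $t=0$. The equation with $h=k$ and the last equation
give
\[
w=-g_k(K),\qquad\lambda_k=\frac{b+C}{w}=-\frac{|y^*|}{g_k(K)} .
\]
Note that $g_k(K)\ne0$ at our solution, because $y^*\ne\zero$. After $w$ and
$\lambda_k$ are eliminated, the remaining equations are $\cE(m,y^*,k-1)$.

\smallskip
\emph{Case} (d). Again $P_0\in Z^m_{y^*}$, but now $z=w/\tau_{k+1}$ and
$t=-\tau_{k+1}/w$. We divide \eqref{eq:C} by $\tau_{k+1}$ and obtain
\begin{gather*}
g_h(K)+\delta^{k+1-h}w=0,\qquad
\zeta_d=\sum_{h=1}^k\lambda_h\,\partial_dg_h
-\frac{C\,\partial_dg_{k+1}}{g_{k+1}(K)+w},\\
\frac{b}{w-\tau_{k+1}z'}=\sum_{h=1}^k\lambda_h\delta^{k+1-h}
-\frac{C}{g_{k+1}(K)+w}.
\end{gather*}
At $\tau=\delta=0$ the last equation is equivalent to the linear equation
$b\,(g_{k+1}(K)+w)+Cw=0$. The numbers $b$, $C$, $|y^*|=b+C$ and $g_{k+1}(K)$ are
all nonzero. So there is a simple root, with
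\[
w=-\frac{b\,g_{k+1}(K)}{|y^*|}\ne0,\qquad
g_{k+1}(K)+w=\frac{C\,g_{k+1}(K)}{|y^*|}\ne0 .
\]
After $w$ is eliminated, the remaining equations are $\cE(m,y^*,k)$.

\smallskip
In each case the implicit function theorem gives a simple real solution of the
substituted system for all small real $\tau,\delta$. For $\tau\delta\ne0$ it
yields a real solution of \eqref{eq:A}--\eqref{eq:C}. This solution is simple by
the chain rule, since the substitution is an analytic map between manifolds of
the same dimension.

It remains to see that the solutions obtained are distinct. As $(\tau,\delta)$
tends to $0$, the number $\tau_{k+1}z$ tends to $0$ in case (a), to a finite
nonzero limit in case (d), and to infinity in cases (b) and (c). Cases (b) and
(c) exclude each other. Within one case, the limit of $(P,\lambda)$ determines
the solution we started from. There are finitely many pairs $(y,k)$, and each
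system has finitely many simple solutions. So all sufficiently small nonzero
$\tau,\delta$ work for all of them.
\end{proof}

A \emph{marking} of $A\in\cA_n$ is a set of active steps of its walk which
contains the first one. The \emph{size} of the marked matrix is the number of
marked steps plus the number of neutral steps.

\begin{cor}\label{cor:count}
There is a system of forms of level $0$ such that
$\rho(0,\zero,N+1-a)\ge\phi(n,a)$ for all $1\le a\le N$.
\end{cor}
\begin{proof}
At level $N$ all forms are constant. By Lemma \ref{lem:ends}(2) the system
$\cE(N,\one,0)$ has the simple real solution $K=\Sigma=0$. Apply Proposition
\ref{prop:lift} for $m=N,\dots,1$. Its cases (a), (b), (c), (d) correspond to
silent, neutral, marked active and unmarked active steps. The condition
$y^*\ne\zero$ holds along every walk by Lemma \ref{lem:noreturn}. The condition
$y\ne\zero$ in (d) excludes only the first active step. So each marked matrix of
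size $k$ gives a simple real solution of $\cE(0,\zero,k)$, and these solutions
are distinct.

A matrix $A$ has $N-\alpha(A)-\sigma(A)$ neutral steps. So a marking of size
$N+1-a$ leaves $a-1-\sigma(A)$ active steps unmarked, and there are
$\binom{\alpha(A)-1}{a-1-\sigma(A)}$ such markings. By Theorem
\ref{thm:formula} these numbers add up to $\phi(n,a)$.
\end{proof}

\subsection{Real critical points of the likelihood}

\begin{thm}\label{thm:real}
Let $1\le a\le N$. There is a nonempty open set, in the Euclidean topology, of
real pairs $(\Lambda,S)$ with $\dim\Lambda=a$ such that:
\begin{enumerate}[leftmargin=*]
\item $\ell_S$ has exactly $\phi(n,a)$ complex critical points on $\Lambda$, and
all of them are real and nondegenerate;
\item $\Lambda$ contains a positive definite matrix;
\item $S$ is positive definite if $a\le n$ or $a>N-n$.
\end{enumerate}
\end{thm}
\begin{proof}
It suffices to find one real pair which satisfies (2) and (3) and has at least
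$\phi(n,a)$ nondegenerate real critical points. These properties persist under
small real perturbations. The real pairs in the Zariski open set of Theorem
\ref{thm:known} are dense, and for them there are no further critical points.

\smallskip
\emph{The critical points.} Take the forms $g_h=1+\tr(G_hK)$ of Corollary
\ref{cor:count}. The matrices $G_1,\dots,G_N$ are linearly independent, because
$\cE(0,\zero,N)$ has a simple solution. Put $k=N+1-a$ and
\[
S=-nG_1,\qquad \Lambda_a=\langle G_2-G_1,\dots,G_k-G_1\rangle^\perp .
\]
Then $\dim\Lambda_a=a$ and $\Lambda_1\subset\dots\subset\Lambda_N$. By Lemma
\ref{lem:ends}(1), the system $\cE(0,\zero,k)$ is the Lagrange system for
$\log\det$ on the affine space
\[
\{g_1=\dots=g_k=0\}=\{K\in\Lambda_a:\ \tr(SK)=n\}.
\]
Its simple solutions correspond bijectively to the nondegenerate critical points
$K$ of $\log\det$ on this space. Such a point is critical for $\ell_S$ on
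$\Lambda_a$, since the derivative of $\ell_S$ in the direction $K$ is
$n-\tr(SK)=0$. For the form $\tr(K^{-1}XK^{-1}Y)$ the vector $K$ has square $n$
and is orthogonal to $\Lambda_a\cap S^\perp$. So the point is also nondegenerate
on $\Lambda_a$. Thus $\ell_S$ has at least $\phi(n,a)$ nondegenerate real
critical points on $\Lambda_a$.

\smallskip
\emph{Positivity.} Fix $a_0\le n$. The identity matrix in $\cA_n$ has $n$ active
steps, at the diagonal cells, and no silent step. Choose a marking of it which
leaves $a_0-1$ active steps unmarked, and follow the corresponding solution
through Proposition \ref{prop:lift}. We claim that the parameters can be chosen
so that, once the cell $(i,i)$ has been added, the block of $K$ with indices
$\ge i$ is positive definite. Assume this for $i+1$. Adding an off-diagonal cell
of row $i$ changes the block with indices $>i$ arbitrarily little. When $(i,i)$
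is added we are in case (c) or (d). The new diagonal entry is $w/\tau_k$ or
$w/\tau_{k+1}$, where $w$ has a nonzero limit as $(\tau,\delta)\to0$, and all
other entries converge. Take $\delta>0$ and choose the sign of $\tau$ so that the
new entry tends to $+\infty$. This proves the claim.

So we may assume that $\ell_S$ has a positive definite critical point $K_0$ on
$\Lambda_{a_0}$. The choice $a_0=1$ gives (2) for every $a$. If $a\le n$, take
$a_0=a$ and replace $S$ by $K_0^{-1}$. This does not change $\ell_S$ on
$\Lambda_a$, and it gives (3).

\smallskip
\emph{Duality.} Let $(\Lambda,S)$ and $K_0$ be as just constructed for some
$a\le n$. Put $\Lambda'=\Lambda^\perp+\CC S$. This space has dimension $N+1-a$,
contains the positive definite matrix $S$, and satisfies
$\Lambda'^\perp=\Lambda\cap S^\perp$. If $K$ is a critical point of $\ell_S$ on
$\Lambda$, then $K^{-1}\in\Lambda'$ and $K-K_0\in\Lambda'^\perp$. So $K^{-1}$ is
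a critical point of $\ell_{K_0}$ on $\Lambda'$.

Suppose that $K$ is nondegenerate, and let $Y\in\Lambda'$ lie in the kernel of
the Hessian at $K^{-1}$. Then $X=KYK\in\Lambda\cap S^\perp$, and
$\tr(YK)=\tr(XK^{-1})=\tr(XS)=0$. Since $\tr(SK)=n$, this forces
$Y\in\Lambda^\perp$. Hence $X$ lies in the kernel of the Hessian at $K$, so
$X=Y=0$. As $\phi(n,N+1-a)=\phi(n,a)$, the pair $(\Lambda',K_0)$ settles the
dimensions greater than $N-n$.
\end{proof}

\section{Computations, consequences and questions}\label{sec:end}

\begin{ex}\label{ex:4}
The sixteen matrices in $\cA_4$ have the following statistics.
\[
\begin{array}{c|ccccccccccc}
\alpha&4&3&4&5&2&3&4&5&2&3&2\\
\sigma&0&2&2&2&4&4&4&4&6&6&8\\ \hline
\text{number}&1&3&2&1&1&2&2&1&1&1&1
\end{array}
\]
Theorem \ref{thm:formula} gives $1,3,9,17,21,21,17,9,3,1$. These are Schubert's
numbers of quadric surfaces through given points and tangent to given planes.
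\end{ex}

\begin{rem}
A diagonal model has at most $2^{n-1}$ isolated critical points. Theorem
\ref{thm:real} gives models with $2^{cn^2}$ real ones, for a constant $c>0$.
Indeed, an alternating sign matrix $B$ of size $h$ gives the element
$\left(\begin{smallmatrix}0&B\\B^T&0\end{smallmatrix}\right)$ of $\cA_{2h}$. If
$B$ has $\nu$ negative entries, this element has $\alpha=h+2\nu$. The sum of
$2^\nu$ over all $B$ is $2^{h(h-1)/2}$ by \cite{RR}. Setting $x=1$ in Theorem
\ref{thm:formula} we get $\sum_a\phi(2h,a)\ge2^{h(h+1)/2-1}$.
\end{rem}

The formula also applies to the algebraic degree $\delta(m,n,r)$ of semidefinite
programming \cite{NRS}.

\begin{cor}
For $0<m<N$,
\[
\sum_{r=1}^{n-1}\delta(m,n,r)=\sum_{A\in\cA_n}\binom{\alpha(A)}{m-\sigma(A)} .
\]
\end{cor}
\begin{proof}
On the variety of complete quadrics let $L_r$ be the hyperplane class of the
$r\times r$ minors, with $L_0=L_n=0$. By \cite[Section 3]{MMMSV},
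\[
\phi(n,a)=L_1^{N-a}L_{n-1}^{a-1},\qquad
\delta(m,n,r)=(2L_r-L_{r-1}-L_{r+1})\,L_1^{N-m-1}L_{n-1}^{m-1}.
\]
Summing over $r$ gives $\phi(n,m)+\phi(n,m+1)$. Now apply Theorem
\ref{thm:formula}.
\end{proof}

In the language of complete quadrics, Theorem \ref{thm:real} says that each
characteristic number $L_1^{N-a}L_{n-1}^{a-1}$ is attained by real quadrics which
satisfy real linear conditions on $K$ and on $K^{-1}$. Our conditions are not of
rank one, so the theorem does not cover Schubert's tangency conditions or the
conjectures of \cite{BFS}. For statistics the most relevant remaining point is
the sign of the data. It first arises for $n=4$ and $a=5,6$.

\begin{question}\label{q:pd}
For $n<a\le N-n$, can all $\phi(n,a)$ critical points be real when $\Lambda$
contains a positive definite matrix and $S$ is positive definite?
\end{question}

\begin{thebibliography}{99}

\bibitem{AMSS} P.~Aluffi, L.~C.~Mihalcea, J.~Sch\"urmann, C.~Su,
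\emph{Shadows of characteristic cycles, Verma modules, and positivity of
Chern--Schwartz--MacPherson classes of Schubert cells}, Duke Math. J. 172 (2023).

\bibitem{BFK} R.~E.~Behrend, I.~Fischer, C.~Koutschan,
\emph{Diagonally symmetric alternating sign matrices}, arXiv:2309.08446.

\bibitem{BR} H.-C.~Graf von Bothmer, K.~Ranestad,
\emph{A general formula for the algebraic degree in semidefinite programming},
Bull. Lond. Math. Soc. 41 (2009).

\bibitem{Br} M.~Brion, \emph{Equivariant Chow groups for torus actions},
Transform. Groups 2 (1997).

\bibitem{BFS} T.~Brysiewicz, C.~Fevola, B.~Sturmfels,
\emph{Tangent quadrics in real 3-space}, Le Matematiche 76 (2021).

\bibitem{CR} Y.~Cid-Ruiz,
\emph{Equations and multidegrees for inverse symmetric matrix pairs},
arXiv:2011.04616.

\bibitem{Fu} W.~Fulton,
\emph{Introduction to intersection theory in algebraic geometry},
CBMS Regional Conf. Ser. in Math. 54, Amer. Math. Soc., 1984.

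\bibitem{KZ} A.~Knutson, P.~Zinn-Justin,
\emph{Generic pipe dreams, lower-upper varieties, and Schwartz--MacPherson
classes}, arXiv:2411.11208.

\bibitem{MMMSV} L.~Manivel, M.~Micha{\l}ek, L.~Monin, T.~Seynnaeve,
M.~Vodi\v{c}ka, \emph{Complete quadrics: Schubert calculus for Gaussian models
and semidefinite programming}, J. Eur. Math. Soc. 26 (2024); arXiv:2011.08791.

\bibitem{MMW} M.~Micha{\l}ek, L.~Monin, J.~A.~Wi\'sniewski,
\emph{Maximum likelihood degree, complete quadrics and $\CC^*$-action},
SIAM J. Appl. Algebra Geom. 5 (2021); arXiv:2004.07735.

\bibitem{NRS} J.~Nie, K.~Ranestad, B.~Sturmfels,
\emph{The algebraic degree of semidefinite programming},
Math. Program. 122 (2010).

\bibitem{RR} D.~P.~Robbins, H.~Rumsey,
\emph{Determinants and alternating sign matrices}, Adv. Math. 62 (1986).

\bibitem{RTV} F.~Ronga, A.~Tognoli, T.~Vust,
\emph{The number of conics tangent to five given conics: the real case},
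Rev. Mat. Univ. Complut. Madrid 10 (1997).

\bibitem{So} F.~Sottile, \emph{The special Schubert calculus is real},
Electron. Res. Announc. Amer. Math. Soc. 5 (1999).

\bibitem{SU} B.~Sturmfels, C.~Uhler,
\emph{Multivariate Gaussians, semidefinite matrix completion, and convex
algebraic geometry}, Ann. Inst. Statist. Math. 62 (2010).

\bibitem{Su} C.~Su,
\emph{Restriction formula for stable basis of the Springer resolution},
Selecta Math. 23 (2017).

\bibitem{Va} A.~Varchenko,
\emph{Critical points of the product of powers of linear functions and families
of bases of singular vectors}, Compositio Math. 97 (1995).

\end{thebibliography}
\end{document}
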